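\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\Ver}{\mathcal{V}}
\newcommand{\Mpr}{M_{\mathrm{pr}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hess}{Hess}

\title{A short proof that tensors lift from orbifold quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{quoted}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\maketitle

\section{Introduction and Main Results}

Consider a proper isometric action of a Lie group $G$ on a Riemannian manifold $M$, with projection $\pi:M\to M/G$. Every $G$-invariant metric on $M$ determines a metric on the orbit space, and K.~Grove asked which metrics arise in this way.

R.~Mendes \cite{Mendes12} gave the answer when $M/G$ is a \emph{Riemannian orbifold}, that is, when it is locally isometric to quotients $N/\Gamma$ of Riemannian manifolds by finite isometry groups. A tensor on such a space is smooth if each chart presents it as a smooth $\Gamma$-invariant tensor on $N$. This note gives a short proof of his theorem, free of case analysis.

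Write $\Mpr$ for the open dense union of the principal orbits. There $\pi$ is a Riemannian submersion, and $TM=\Hor\oplus\Ver$, with $\Ver$ tangent and $\Hor$ normal to the orbits.

\begin{theorem}[Mendes]
\label{main}
Suppose that $M/G$ is a Riemannian orbifold, and let $g$ be a smooth symmetric $2$-tensor on it.
\begin{enumerate}
\item[(a)] Some smooth $G$-invariant symmetric $2$-tensor $\tilde g$ on $M$ induces $g$, in the sense that $\tilde g(X,Y)=g(\pi_*X,\pi_*Y)$ for $X,Y\in\Hor$. When $g$ is a metric, one can take $\tilde g$ to be a metric.
\item[(b)] When $g$ is a metric, there is also a smooth $G$-invariant metric on $M$ with quotient metric $g$, that is, one for which $\pi:\Mpr\to(\Mpr/G,g)$ is a Riemannian submersion.
\end{enumerate}
\end{theorem}

For metrics, ``induce'' may refer to the horizontal spaces of the old metric or to those of the new one. Parts (a) and (b) cover the two meanings.

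The same construction applies to \emph{polar} actions, those that admit a \emph{section}: an immersed submanifold $i:\Sigma\to M$ which meets every orbit and is everywhere normal to the orbits. The normalizer $N(\Sigma)$ of a section, modulo its centralizer, is the \emph{generalized Weyl group} $W(\Sigma)$. See \cite{PT,GZ} for background.

\begin{theorem}[Mendes]
\label{polar}
For a polar action with section $i:\Sigma\to M$, every smooth $W(\Sigma)$-invariant symmetric $2$-tensor $\sigma$ on $\Sigma$ equals $i^*\tilde\sigma$ for some smooth $G$-invariant symmetric $2$-tensor $\tilde\sigma$ on $M$. When $\sigma$ is a metric, one can take for $\tilde\sigma$ a metric in which the sections are still normal to the orbits.
\end{theorem}

As in \cite{Mendes12}, the difficulty lies in a statement about reflection groups. We prove it directly for smooth tensors.

\begin{theorem}[Hessian Theorem]
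\label{hess}
Let $W$ be a finite reflection group on an $n$-dimensional Euclidean space $V$, and put $l=n(n+1)/2$. One can find homogeneous $Q_1,\dots,Q_l\in\R[V]^W$ such that each smooth $W$-invariant symmetric $2$-tensor on $V$ has a unique expression
$$\sigma=\sum_{j=1}^l a_j\Hess Q_j,\qquad a_j\in C^\infty(V)^W.$$
If $\sigma$ has polynomial coefficients, the $a_j$ are polynomials.
\end{theorem}

For irreducible $W$, with basic invariants $\rho_1,\dots,\rho_n$ in order of increasing degree, the $Q_j$ are all the $\rho_i$ together with the products $\rho_i\rho_j$ for $i\le j<n$.

The proof of Theorem \ref{hess} is Cramer's rule. If $J$ is the product of the linear forms defining the mirrors of $W$, the determinant of any $l$ invariant symmetric $2$-tensors is divisible by $J^{n-1}$. For our tensors it is a non-zero constant times $J^{n-1}$, by a degree count and Euler's identity. Hessians extend from the section of a polar representation by the Chevalley Restriction Theorem. To extend a positive definite tensor, we extend its logarithm and exponentiate. One application of the Slice Theorem then gives both Theorems \ref{main} and \ref{polar}.

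The proof in \cite{Mendes12} runs through the classification of reflection groups, finds a Poincar\'e series for each, and treats the exceptional groups by computer. It then uses Malgrange division to pass to smooth tensors, and Dadok's structure theory of polar representations \cite{Dadok} to obtain positivity. None of these steps occurs here. Later Mendes \cite{Mendes16} extended tensors of every type from sections, using a theorem of Tevelev that rests on the Kumar--Mathieu solution of the PRV conjecture; the result on metrics in that paper still uses the computer calculation. We do not treat the other types of tensors. From Mendes we take the idea of extending Hessians, the averaging for disconnected groups, and evaluation at an eigenvector of a Coxeter element, which he used for the classical groups.

On the algebraic side, the closest work is by Reiner and Shepler \cite{RS}. For irreducible $W$, a special case of their Theorem 1.1 says that the tensors $\Hess\rho_j$ and $d\rho_i\otimes d\rho_j$, with $i<n$, form a basis of all polynomial invariant $2$-tensors. Their proof is case-free, and symmetrizing shows that Hessians generate the symmetric ones. So a uniform proof of the polynomial statement is implicit in \cite{RS}. The plan of omitting the top invariant, counting degrees and checking independence is also found there. Our version needs neither the freeness of modules of covariants nor the Gutkin--Opdam formula for their degrees, and it covers smooth tensors and reducible groups at once. Determinant arguments of this kind go back to Solomon \cite{Solomon}, Gutkin \cite{Gutkin} and Saito \cite{Saito}.

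On the geometric side, Khalili Samani and Radeschi \cite[Section 4]{KR} prove Theorem \ref{main}(b) for closed $M$, and they glue local lifts by means of cometrics, as we do. The vertical term in \eqref{local} below is the one familiar from Cheeger deformations.

Section \ref{geometry} deduces Theorems \ref{main} and \ref{polar} from the Hessian Theorem. Section \ref{algebra}, which is independent of it, proves the Hessian Theorem.

\section{Lifting and extending metrics}
\label{geometry}

It is convenient to lift \emph{contravariant} tensors, because they push forward under $\pi$ without any choice of horizontal space.

\begin{proposition}
\label{contra}
Suppose that $M/G$ is a Riemannian orbifold, and let $s$ be a smooth section of $\Sym^2T(M/G)$. There is a smooth $G$-invariant section $\tilde s$ of $\Sym^2TM$ such that:
\begin{enumerate}
\item[(i)] $\pi_*\tilde s=s$ on $\Mpr$;
\item[(ii)] if $s$ is positive definite, so is $\tilde s$;
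\item[(iii)] if the action is polar, $\tilde s$ lies in $\Sym^2\Hor\oplus\Sym^2\Ver$ on $\Mpr$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{polar} using Proposition \ref{contra}]
For (a), obtain $s$ from $g$ by raising indices, and $\tilde g$ from $\tilde s$ by lowering them, using the given metrics of $M/G$ and $M$. A vector $X\in\Hor$ satisfies $X^\flat=\pi^*((\pi_*X)^\flat)$, so for $X,Y\in\Hor$
$$\tilde g(X,Y)=\tilde s(X^\flat,Y^\flat)=s\big((\pi_*X)^\flat,(\pi_*Y)^\flat\big)=g(\pi_*X,\pi_*Y).$$
By (ii), $\tilde g$ is a metric if $g$ is.

For (b), take $s=g^{-1}$ and give $M$ the metric $\tilde s^{-1}$. Then (i) says that $\pi^*$ preserves the lengths of covectors, which means that $\pi$ is a Riemannian submersion on $\Mpr$.

For a polar action, $M/G$ is the Riemannian orbifold $\Sigma/W(\Sigma)$, and $i^{-1}(\Mpr)$ is dense in $\Sigma$ \cite[Proposition 1.3]{GZ}. Let $\tilde\sigma$ be the tensor constructed in (a) from $g=\sigma$. On $i^{-1}(\Mpr)$ we have $i_*T\Sigma=\Hor$. Hence $i^*\tilde\sigma=\sigma$ there, and by (iii) the action fields are $\tilde\sigma$-orthogonal to $i_*T\Sigma$ there. Both statements hold on all of $\Sigma$ by continuity. The other sections are $G$-translates of this one.
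\end{proof}

We prepare for the proof of Proposition \ref{contra} by quoting some standard facts. Let $V$ be a polar representation of a compact Lie group $K$, with section the linear subspace $\Sigma$ and generalized Weyl group $W$. Principal points are dense in $\Sigma$, and at each of them $T_x(Kx)=\Sigma^\perp$. The identity component $K_0$ is polar with the same sections and permutes them transitively, so $K=N(\Sigma)K_0$. The generalized Weyl group $W_0\subset W$ of $K_0$ is a finite reflection group. This last fact requires no classification: the principal $K_0$-orbits are isoparametric, and $W_0$ is their Coxeter group. See \cite{PT,Terng} and \cite[Section 1]{GZ}.

\begin{quoted}[Chevalley Restriction Theorem \cite{PT}]
Every $f\in C^\infty(\Sigma)^{W_0}$ is the restriction of a unique $\tilde f\in C^\infty(V)^{K_0}$.
\end{quoted}

We begin with the linear case. On a Euclidean space we identify symmetric $2$-tensors of either variance with self-adjoint endomorphisms.

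\begin{proposition}
\label{linear}
For each smooth $W$-equivariant map $A:\Sigma\to\Sym^2\Sigma$ there is a smooth $K$-equivariant map $\tilde A:V\to\Sym^2V$ with
\begin{equation}
\label{extends}
\tilde A(x)u=A(x)u\qquad\text{for all }x,u\in\Sigma.
\end{equation}
If $A$ is everywhere positive definite, $\tilde A$ can be taken everywhere positive definite.
\end{proposition}

\begin{proof}
Let $f\in C^\infty(\Sigma)^{W_0}$. The gradient of $\tilde f$ is normal to the orbits, so it lies in $\Sigma$ at the principal points of $\Sigma$, and hence at all points of $\Sigma$. Thus $\nabla\tilde f=\nabla f$ along $\Sigma$. Differentiating in the direction $u\in\Sigma$ shows that $\Hess\tilde f$ extends $\Hess f$ in the sense of \eqref{extends}.

Theorem \ref{hess}, applied to $W_0$, gives $A=\sum a_j\Hess Q_j$. So the $K_0$-equivariant map $A_0=\sum\tilde a_j\Hess\tilde Q_j$ satisfies \eqref{extends}. For $k\in N(\Sigma)$, the map $x\mapsto kA_0(k^{-1}x)k^{-1}$ is again $K_0$-equivariant, because $K_0$ is normal, and again satisfies \eqref{extends}, because $A$ is $W$-equivariant. The average $\tilde A$ of these maps over $N(\Sigma)$ therefore satisfies \eqref{extends} and is equivariant under $N(\Sigma)K_0=K$.

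If $A$ is positive definite, then $L=\log A$ is smooth, self-adjoint and $W$-equivariant. Extend it to $\tilde L$ as above and take $\tilde A=\exp\tilde L$, which is equivariant and positive definite. For $x\in\Sigma$ the endomorphism $\tilde L(x)$ preserves $\Sigma$ and restricts to $L(x)$, so its exponential restricts to $A(x)$.
\end{proof}

The passage to manifolds uses the following description of the orbifold charts. It is contained in \cite[Theorem 1.1]{LT} and its proof in Section 3.2 there; see also the proof of \cite[Theorem 2.2.1]{Gorodski}.

\begin{quoted}[Lytchak--Thorbergsson]
If $M/G$ is a Riemannian orbifold and $p\in M$, the slice representation of $K=G_p$ on $V=T_p(Gp)^\perp$ is polar. If $\Sigma\subset V$ is a section with generalized Weyl group $W$, and $B\subset V$ is a small ball about $0$, then $\pi\circ\exp_p:\Sigma\cap B\to M/G$ is a smooth orbifold chart with group $W$.
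\end{quoted}

\begin{proof}[Proof of Proposition \ref{contra}]
Conditions (i)--(iii) are preserved by pointwise convex combinations. By a $G$-invariant partition of unity, it is thus enough to construct $\tilde s$ near one orbit $Gp$. With the notation just introduced, identify $B$ with $\exp_pB$. By the Slice Theorem, $G\cdot B=G\times_KB$ is a neighborhood of the orbit.

In the chart $\Sigma\cap B$, the tensor $s$ is a smooth $W$-equivariant map $A$ to $\Sym^2\Sigma$. Replace $A$ by $\chi A+(1-\chi)\mathrm{Id}$, for a radial bump function $0\le\chi\le1$ equal to $1$ near $0$, and shrink $B$. We may then assume that $A$ is defined on all of $\Sigma$, and is positive definite if $s$ is. Let $\tilde A$ be given by Proposition \ref{linear}.

Choose a basis of the Lie algebra of $G$ that is orthonormal for an $\mathrm{Ad}(K)$-invariant inner product, and let $X_b$ be the corresponding action fields. Using $V=T_xB\subset T_xM$, put
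\begin{equation}
\label{local}
\tilde s_x=\tilde A(x)+\sum_b X_b(x)\otimes X_b(x)\ \in\ \Sym^2T_xM,\qquad x\in B.
\end{equation}
This is smooth and $K$-equivariant along $B$, so $\tilde s_{\gamma x}=\gamma_*\tilde s_x$, for $\gamma\in G$, defines a smooth $G$-invariant tensor on $G\times_KB$. Since $T_xB$ and the $X_b(x)$ together span $T_xM$, property (ii) holds.

By invariance, it suffices to check (i) and (iii) at principal points $x\in\Sigma\cap B$. The self-adjoint map $\tilde A(x)$ preserves $\Sigma$, and hence also its complement $\Sigma^\perp=T_x(Kx)\subset\Ver_x$ in $V$. Therefore
$$\tilde s_x\in A(x)+\Sym^2\Ver_x,$$
which gives (i). If the action is polar, choose $\Sigma$ to be the tangent space at $p$ of a section of $M$; this is a section of $V$ by \cite[Proposition 1.3]{GZ}. Sections are totally geodesic, so $\exp_p(\Sigma\cap B)$ is an open piece of that section of $M$. Hence $A(x)\in\Sym^2\Hor_x$, which gives (iii).
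\end{proof}

\section{The Hessian Theorem by Cramer's rule}
\label{algebra}

\subsection{General Facts}
Let $W\subset O(V)$ be a finite reflection group with $r$ reflections, and let $n=\dim V$. Choose a linear form $\alpha$ defining each mirror, and let $J$ be the product of these $r$ forms. We use two textbook facts, both of which are proved without the classification.

\begin{itemize}
\item The algebra $\R[V]^W$ is freely generated by homogeneous \emph{basic invariants} $\rho_1,\dots,\rho_n$, whose Jacobian determinant is a non-zero constant times $J$ \cite[3.5, 3.13]{Humphreys}. In particular the numbers $m_i=\deg\rho_i-1$ add up to $r$, and the $d\rho_i$ are linearly independent at each point of $V\otimes\C$ where $J\ne0$.

\item Let $W\neq1$ be irreducible, and let $c$ be a Coxeter element, of order $h$. Then $nh=2r$. One basic invariant has degree $h\ge2$, and the others have degrees between $2$ and $h-1$. Finally, $c$ has an eigenvector $v\in V\otimes\C$ with eigenvalue $\zeta=e^{2\pi\sqrt{-1}/h}$ and $J(v)\ne0$. See \cite[Ch.~V, \S6.2]{Bourbaki} or \cite[3.16--3.19]{Humphreys}.
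\end{itemize}

In the second situation $\rho_i(v)=\rho_i(cv)=\zeta^{\deg\rho_i}\rho_i(v)$, so all the basic invariants of degree less than $h$ vanish at $v$.

In general, $V=V_0\oplus V_1\oplus\dots\oplus V_q$ and $W=W_1\times\dots\times W_q$, where $V_0$ is the fixed space and $W_k$ is an irreducible reflection group on $V_k$. As basic invariants we take linear coordinates on $V_0$ together with basic invariants of the $W_k$. For $k\ge1$, let $I_k$ be the set of indices of the invariants of $W_k$, and let $t_k\in I_k$ index the one of top degree $h_k$. Let $v_k\in V_k\otimes\C$ be an eigenvector as above, and put $v=v_1+\dots+v_q$. Then
\begin{equation}
\label{coxeter}
\sum_{k=1}^q|I_k|\,h_k=2r,\qquad J(v)\ne0,\qquad \rho_i(v_k)=0\ \text{ for }i\in I_k\setminus\{t_k\}.
\end{equation}

\subsection{Two Determinants}
A symmetric $2$-tensor on $V$ is a map into the $l$-dimensional space $\Sym^2V^*$. After fixing a basis of that space, any $l$ such tensors have a determinant, which is a function on $V$. A change of basis multiplies it by a non-zero constant.

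\begin{proposition}
\label{divisible}
For any smooth $W$-invariant symmetric $2$-tensors $\sigma_1,\dots,\sigma_l$, we have $\det(\sigma_1,\dots,\sigma_l)=J^{n-1}f$ with $f$ smooth. If the $\sigma_j$ are polynomial, so is $f$.
\end{proposition}

\begin{proof}
Fix a mirror $\ker\alpha$ and an orthonormal basis $e_1,\dots,e_n$ with $e_1$ normal to it. Invariance under the reflection forces the entries $\sigma_j(e_1,e_b)$, $b=2,\dots,n$, to vanish on the mirror. So $n-1$ rows of the determinant are divisible by $\alpha$, and the determinant is divisible by $\alpha^{n-1}$.

By Taylor's formula, a smooth function, or a polynomial, is divisible by $\alpha^{n-1}$ exactly when its derivatives of order less than $n-1$ vanish on $\ker\alpha$. If it is also divisible by a power of the form of another mirror, the quotient inherits this vanishing: clearly away from that other mirror, and then by continuity. We can therefore divide by the factors of $J^{n-1}$ one mirror at a time.
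\end{proof}

Now start with the $l$ symmetric products
$$d\rho_i\,d\rho_j=d\rho_i\otimes d\rho_j+d\rho_j\otimes d\rho_i,\qquad 1\le i\le j\le n.$$
For every $k\ge1$ and $i\in I_k$, \emph{exchange the product $d\rho_i\,d\rho_{t_k}$ for $\Hess\rho_i$}. Call the resulting invariant tensors $\tau_1,\dots,\tau_l$.

\begin{proposition}
\label{exact}
The determinant $\det(\tau_1,\dots,\tau_l)$ is a non-zero constant times $J^{n-1}$.
\end{proposition}

\begin{proof}
The coefficients of $d\rho_i\,d\rho_j$ are homogeneous of degree $m_i+m_j$, and these degrees add up to $(n+1)r$. An exchange in the $k$-th factor lowers the sum by
$$(m_i+h_k-1)-(m_i-1)=h_k.$$
By \eqref{coxeter}, the exchanges together lower it by $2r$. So the determinant is homogeneous of degree $(n-1)r$, and Proposition \ref{divisible} makes it a constant times $J^{n-1}$.

It remains to see that the $\tau_j$ are linearly independent at $v$. Suppose that at this point
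$$\sum\lambda_i\Hess\rho_i+\sum\mu_{ij}\,d\rho_i\,d\rho_j=0,\qquad \lambda_i,\mu_{ij}\in\C,$$
where only tensors from our list appear. Fix $k\ge1$ and evaluate on the pair $(v_k,u)$, with $u\in V_k$. A term with an index outside $I_k$ gives zero. For $i\in I_k$, Euler's identity gives
$$(d\rho_i)_v(v_k)=(m_i+1)\rho_i(v_k),\qquad (\Hess\rho_i)_v(v_k,u)=m_i\,(d\rho_i)_v(u).$$
The products in our list with $i,j\in I_k$ have $i,j\ne t_k$, so by \eqref{coxeter} they too give zero. What is left is
$$\sum_{i\in I_k}\lambda_im_i\,(d\rho_i)_v(u)=0\qquad\text{for all }u\in V_k.$$
These covectors are independent and $m_i\ge1$, so all the $\lambda_i$ vanish. The $\mu_{ij}$ then vanish as well, since the symmetric products of the basis $(d\rho_1)_v,\dots,(d\rho_n)_v$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hess}]
Given $\sigma$, Propositions \ref{divisible} and \ref{exact} show that
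$$a_j=\frac{\det(\tau_1,\dots,\tau_{j-1},\sigma,\tau_{j+1},\dots,\tau_l)}{\det(\tau_1,\dots,\tau_l)}$$
is smooth on $V$, and polynomial if $\sigma$ is. By Cramer's rule, $\sigma=\sum a_j\tau_j$ off the mirrors, and hence everywhere. The coefficients are unique because the $\tau_j$ are independent on a dense set, and uniqueness makes them $W$-invariant.

Finally,
$$\Hess(\rho_i\rho_j)=d\rho_i\,d\rho_j+\rho_i\Hess\rho_j+\rho_j\Hess\rho_i,$$
and every non-zero $\Hess\rho_i$ is in our list. Replacing each product $d\rho_i\,d\rho_j$ in the list by $\Hess(\rho_i\rho_j)$ is therefore a unitriangular change of basis over $\R[V]^W$. The new basis consists of Hessians of homogeneous invariants.
\end{proof}

For irreducible $W$ the basis has degrees $m_i-1$, for $i\le n$, and $m_i+m_j$, for $i\le j<n$. For example, $H_3$ has $(m_1,m_2,m_3)=(1,5,9)$, which gives $0,4,8$ and $2,6,10$, the degrees found by computer in \cite{Mendes12}.

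\end{document}
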